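\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\logit}{logit}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bt}{\tilde\beta_n}

\begin{document}
\title{\textbf{\Large The Generalized Hosmer-Lemeshow Test without Continuity or Rank Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\large Summary}
{\small The generalized Hosmer-Lemeshow (GHL) statistic is known to be asymptotically chi-squared when the number of groups is fixed, the group boundaries converge, the linear predictor is continuous, and the rank of an estimated covariance matrix converges to the rank of its limit. We remove all four requirements for bounded covariates. Take any covariate distribution, any true coefficient vector, any regular analytic link, and any rule that uses the covariates and the estimate to form $G$ groups of equal size. We show that the p-value is asymptotically uniform whenever $2\le G=o(n)$, and that this range cannot be enlarged. For normal, gamma and inverse Gaussian responses this holds for the test as it stands. For discrete responses it holds once noise of order $(\log n)/n$ is added to the estimate. For unequal groups and fixed designs, a single observable leverage condition suffices. We also justify the test without noise for discrete responses under the standard grouping rules, in settings that include discrete covariates, zero slopes and, given a bounded density, up to $n/\log^7n$ groups. The noise cannot be omitted in general: in a logistic model, a median split can give the wrong limit even though the covariance matrix is well conditioned.

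\noindent\textit{Key Words:} data-dependent cells, generalized linear model, goodness-of-fit test, Hosmer-Lemeshow test, leverage, local limit theorem}

\section{Introduction}

The test of \citet{hl} is the customary check on a logistic regression. It sorts the observations by fitted value, cuts them into $G$ groups, and compares observed with expected totals. \citet{sll}, henceforth SLL, extended it to generalized linear models (GLMs) by standardizing the grouped residuals with an estimate $\Sigma_n$ of their full covariance matrix. They proved that the resulting GHL statistic converges to a chi-squared variable with $\rank(\Sigma)$ degrees of freedom, where $\Sigma$ is the limiting covariance matrix.

Their theorem concerns a fixed number of groups with convergent endpoints, and it rests on two further conditions. Condition (C) of SLL asks that the true linear predictor be continuously distributed. This excludes purely discrete covariates, as well as the case in which no covariate has an effect. Condition (D) asks, among other things, that $\rank(\Sigma_n)$ converge to $\rank(\Sigma)$. They leave this unverified, and we will see that it fails in a simple logistic model.

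One would hope that neither condition is needed. The groups are functions of the estimate and the residuals are orthogonal to the score, so conditioning on the estimate should allow the groups to be treated as fixed. We prove this for continuous responses, for an arbitrary measurable grouping rule and without any limiting partition or limiting covariance matrix. For discrete responses we show that it is false. The trailing digits of the estimate carry information about the residuals, and an ordinary quantile rule can pick this information up. A very small perturbation of the estimate restores the result in full, and we give broad conditions under which no perturbation is required.

Section \ref{sec:bg} reviews earlier work. Section \ref{sec:methods} describes the statistics and our results, Section \ref{sec:ex} gives three examples that mark their limits, and Section \ref{sec:disc} lists what remains open. The theorems are stated formally in the Appendix and proved in the Supporting Information.

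\section{Background and Notation}\label{sec:bg}

The GHL statistic is a score statistic for group indicators, as are the statistics of \citet{tsiatis} and \citet{canary} for binary data. The classical way to handle data-dependent cells is to show that they behave like their fixed limits \citep{ms,pollard}. SLL do this through the residual process of \citet{sz}, and \citet{dr} use a reduction to fixed partitions for cells from a Vapnik-Chervonenkis (VC) class. \citet{drost} lets the number of random cells grow in location-scale models.

The closest recent work is that of \citet{eke}, on the Hosmer-Lemeshow statistic and a corrected version of it in logistic regression. For fixed $G$ they assume that the linear predictor has a continuous density. For growing $G$ they obtain normal limits when the partition does not depend on the responses. They extend these to groups formed from fitted values when there is one continuous covariate, when the groups have many more than $n^{1/2}\log n$ members, or when bins are split at random. Smaller groups ranked on several covariates are left to simulation. Our Theorem \ref{th:plain}(b) is a counterpart, for the GHL statistic in general GLMs, of their result for large groups. Theorems \ref{th:iid} and \ref{th:plain}(d) reach much smaller groups.

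Our method draws on three existing ideas. Conditioning a goodness-of-fit statistic on the estimate goes back at least to \citet{mcc}, and limit theorems given a sufficient statistic are proved by \citet{holst} and \citet{lockhart}. \citet{bj} condition on a randomly perturbed estimate, in order to resample, precisely because the exact estimate can reveal too much about discrete data. Finally, we use the replacement argument for multilinear forms of \citet{rotar}.

Under the null hypothesis, which is assumed throughout, $Y_1,\dots,Y_n$ are independent given the covariates $x_i\in\reals^d$. The density of $Y_i$ is $\exp\{y\theta_i-b(\theta_i)\}$ with respect to a fixed measure, where $\theta_i=u(\beta_0^\top x_i)$. The inverse link is $m=b'\circ u$, and $u$ is the identity for a canonical link. We write $\beta_n$ for the maximum likelihood estimate, $\|\cdot\|_F$ for the Frobenius norm, and $F_\nu$ for the $\chi^2_\nu$ distribution function. For $\beta$ near $\beta_0$, put
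\[
\sigma_i^2(\beta)=b''\{u(\beta^\top x_i)\},\qquad V(\beta)=\diag\{\sigma_i^2(\beta)\},\qquad r_i(\beta)=\frac{Y_i-m(\beta^\top x_i)}{\sigma_i(\beta)} .
\]
Let $A(\beta)$ be the $n\times d$ matrix with rows $\sigma_i(\beta)u'(\beta^\top x_i)x_i^\top$, so that the score is $A^\top r$. The orthogonal projection $H(\beta)$ onto its column space is the generalized hat matrix.

\section{Methods and Test Statistics}\label{sec:methods}

\subsection{The GHL Statistic as a Projection}

A \emph{rule} is a measurable map from $\beta$ to partitions of $\{1,\dots,n\}$ into $G=G_n$ groups, some of which may be empty. It may depend on $n$ and on the covariates in any way. It is \emph{balanced} if every group has $\lfloor n/G\rfloor$ or $\lceil n/G\rceil$ members. Three rules are standard.
\begin{itemize}
\item \emph{Fixed endpoints:} group $g$ is $\{i:k_{g-1}<\beta^\top x_i\le k_g\}$, with nonrandom $k_g$.
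\item \emph{Rank groups:} the observations are ordered by $\beta^\top x_i$, with ties broken by index. Observation $i$ goes to group $\lceil Gs_i\rceil$, where $s_i$ is its rank divided by $n$. This rule is balanced.
\item \emph{Weighted rank groups:} the same, but $s_i$ is the share of $\sum_j\sigma_j^2(\beta)$ contributed by the observations up to and including $i$ in this order.
\end{itemize}
Let $G^*(\beta)$ be the $G\times n$ matrix of group indicators, and let $P(\beta)$ be the orthogonal projection onto the column space of
\[
M(\beta)=(I_n-H)V^{1/2}G^{*\top}.
\]
Define
\[
T(\beta)=\|Pr\|^2,\qquad \nu(\beta)=\rank P,\qquad p(\beta)=1-F_\nu(T),\qquad \Lambda(\beta)=\frac1\nu\sum_{i=1}^nP_{ii}^2,
\]
with $\Lambda=\infty$ and $p=1$ if $\nu=0$. At $\beta_n$ we have $Hr=0$. The vector of grouped residuals in SLL is therefore $S_n^1=n^{-1/2}M^\top r$, and their covariance estimate is $\Sigma_n=M^\top M/n$. Hence
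\[
X^2_{\rm GHL}=S_n^{1\top}\Sigma_n^+S_n^1=T(\beta_n),
\]
and $p(\beta_n)$ is the p-value as they compute it, with $\rank(\Sigma_n)$ degrees of freedom. The quantity $\Lambda$ is a weighted average of the leverages $P_{ii}$ and can be calculated from the fit.

\subsection{A Jittered Statistic}

Let $\zeta\sim N(0,I_d)$ be independent of the data, and put
\[
\bt=\beta_n+\frac{\log n}{n}\,\zeta .
\]
The jittered test forms its groups at $\bt$ and reports $p(\bt)$. The perturbation is of smaller order than the standard error of $\beta_n$.

\subsection{Designs and Rules for which the Tests are Valid}

We call a test \emph{valid} if its p-value converges in distribution to the uniform law. Theorem \ref{th:lev} shows that $\Lambda\to0$ is enough for validity, whatever the bounded design and the rule. This applies to the original test when the response is continuous, and to the jittered test always. SLL's condition (D) with $\Sigma\ne0$ implies $\Lambda=O_P(1/n)$, so much less is being asked here.

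Theorem \ref{th:iid} is our main result. For random covariates and balanced groups, $\Lambda\to0$ holds automatically over the whole range $2\le G=o(n)$. No assumption is then left on $\beta_0$, on the rule, or on the covariate distribution beyond boundedness and identifiability. For fixed $G$ the limit is $\chi^2_{G-1}$ or $\chi^2_G$, and it is $\chi^2_{G-1}$ for every canonical link with an intercept.

Theorem \ref{th:plain} concerns the original test when the response may be discrete. For the standard rules it drops condition (C) and replaces (D) by a weak, observable bound on an eigenvalue of $\Sigma_n$. For rank groups it removes that bound too in several settings. One of these is fixed $G$ with any covariate distribution of connected support, for every $\beta_0$.

A dispersion parameter may be replaced by a $\sqrt n$-consistent estimate, provided that the rule does not use the estimate. This changes $T$ by $O_P(\nu/\sqrt n)$, which is $o_P(\sqrt\nu)$ because $\nu\le n\Lambda$.

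\section{Examples}\label{sec:ex}

\subsection{Example 1: The Rank Condition Can Fail}

Take a logistic model with $X=(1,B,U)^\top$ and $\beta_0=(0,1,1)^\top$, where $B\sim\text{Bernoulli}(1/2)$ and $U\sim U(0,1)$ are independent. Use rank groups with a fixed even $G\ge4$. The linear predictor is uniform on $(0,2)$ and the endpoints converge. The null space of $\Sigma$ corresponds to the linear combinations of $X$ that are constant on each limiting group. These are spanned by $1$ and $B$, so $\rank(\Sigma)=G-2$. By Theorems \ref{th:iid} and \ref{th:plain}(d), however, $\rank(\Sigma_n)\to G-1$ and $X^2_{\rm GHL}\to\chi^2_{G-1}$. Thus (D) fails and the limit is not $\chi^2_{\rank(\Sigma)}$, yet the test as implemented is valid.

\subsection{Example 2: The Range $G=o(n)$ is Optimal}

Take the intercept-only logistic model with $\beta_0=0$, and rank groups with $G\ge cn$ for some $c>0$. Let $n_g$ and $O_g$ be the group sizes and totals. At both $\beta_n$ and $\bt$ we have $\nu=G-1$ and $4\sigma_i^2=1+O_P(1/n)$, so
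\[
T=\sum_g\frac{(O_g-n_g\bar Y)^2}{n_g\sigma_1^2}=\sum_g\frac{(2O_g-n_g)^2}{n_g}+O_P(1).
\]
The last summands are independent and bounded, with mean $1$ and variance $2(1-1/n_g)$, and $n_g\le1+1/c$. Every subsequential limit of $(T-\nu)/\sqrt{2\nu}$ is therefore normal, possibly degenerate, with variance less than one. Neither test is valid.

\subsection{Example 3: The Jitter Cannot Always be Omitted}

\citet{bertolini} observed that tied fitted values make the Hosmer-Lemeshow test sensitive to the order of the data. We show that keeping ties together can instead give a wrong limit.

Take a logistic model with $d=2$, $\beta_0=(1,1)^\top$ and $G=2$. The lower group is $\{i:\beta_n^\top x_i\le k_1\}$, where $k_1$ is the $(n/2)$th smallest fitted linear predictor. Let $N\to\infty$, and let $0<\epsilon\ll\delta\ll1$ depend on $N$. The design consists of
\begin{itemize}
\item $N$ \emph{anchor} points at each of $(1,0)$ and $(0,1)$;
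\item a set $\mathcal A$ of $N$ points at $(0,\delta)$;
\item $N$ points at the origin and $4N$ points at $-\epsilon(1,1)$;
\item $2K$ \emph{switch} points of size $O(\epsilon)$, specified below.
\end{itemize}
If $a$ and $a'$ are the two anchor totals, the estimate at $\delta=\epsilon=0$ is $\beta^\circ=(\logit(a/N),\logit(a'/N))$. We may ignore outcomes with $\|\beta^\circ-\beta_0\|>N^{-1/4}$. Write $\vartheta(\beta)$ for the ratio of the second coordinate of $\beta$ to the first. Let $\mathcal T$ be the set of values of $\vartheta(\beta^\circ)$ that arise when both totals are within $\sqrt N/4$ of their means. Then $K=|\mathcal T|\le N$ for large $N$, and the event $\Omega=\{\vartheta(\beta^\circ)\in\mathcal T\}$ has probability bounded away from zero.

Put $W=N^{-1/2}\sum_{i\in\mathcal A}(2Y_i-1)$ and $h=\delta/\{2\sqrt N\,m'(1)\}$. Differentiating the score equations at $\delta=\epsilon=0$ gives
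\[
\vartheta(\beta_n)=\vartheta(\beta^\circ)+hW\{1+O(N^{-1/4})\}+O_N(\delta^2+\epsilon).
\]
There are finitely many outcomes for each $N$. We may therefore choose $\delta\le N^{-2}$, and then $\epsilon\le\delta^2$, so that the last term is below $h/N$ and $10\sqrt N h$ is below every gap between distinct values of $\vartheta(\beta^\circ)$. With probability tending to one, $\vartheta(\beta_n)$ then lies in one of the disjoint intervals $(t-h,t+h)$, $t\in\mathcal T$, exactly when $\Omega$ occurs and $|W|<1$. Call this the \emph{inside} case.

For each $t\in\mathcal T$, place switch points at $\epsilon(h-t,1)$ and $\epsilon(t+h,-1)$. Both have positive fitted predictor when $|\vartheta(\beta_n)-t|<h$, and exactly one has negative fitted predictor when $|\vartheta(\beta_n)-t|>h$. The number of negative predictors is thus $4N+K-1$ in the inside case and $4N+K$ otherwise. Since $n/2=4N+K$, the points at the origin join the lower group in the inside case and the upper group otherwise.

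At $\delta=\epsilon=0$ the matrix $M$ vanishes on the anchors. Its two columns have disjoint supports, each of size at least $N$, and $T$ is the sum of the two squared standardized group totals over the non-anchor points. By continuity, after decreasing $\delta$ and $\epsilon$ if necessary, we have $\nu=2$, $\Lambda=O(1/n)$, the eigenvalues of $\Sigma_n$ are bounded away from zero, and this formula for $T$ holds up to $o(1)$. The non-anchor responses are within $o(1)$ of fair coin tosses in total variation, and up to a negligible event the groups are determined by the anchors and $W$.

Along a subsequence on which $K/N$ and $\Pr(\Omega)$ converge, it follows that
\[
X^2_{\rm GHL}\xrightarrow{d}\bigl(\sqrt\lambda\,W+\sqrt{1-\lambda}\,W'\bigr)^2+W''^2 .
\]
Here $W,W',W''$ are independent standard normal variables, independent of $\Omega$. The weight $\lambda$ equals $\lambda_1=\lim N/(N+K)$ in the inside case and $\lambda_2=\lim N/(2N+K)<\lambda_1$ otherwise. The limit has mean
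\[
2+(\lambda_1-\lambda_2)\Pr(\Omega)\Exp\{(W^2-1)1(|W|<1)\}<2,
\]
so it is not $\chi^2_2$. On the same design the jittered test is valid by Theorem \ref{th:lev}, and the original test with rank groups is valid by Theorem \ref{th:plain}(a).

\section{Discussion}\label{sec:disc}

For bounded covariates, the chi-squared reference for the GHL statistic needs neither a continuous linear predictor nor a stable rank. What matters is that no few observations dominate the statistic and, for discrete data, that the groups do not react to the trailing digits of the estimate. The first can be checked by computing $\Lambda$, and the second can be enforced by jittering.

Some questions remain. We do not know whether the original test, with a discrete response, random covariates and rank groups, is valid in every case outside Theorem \ref{th:plain}; Example 3 uses a fixed design and a different treatment of ties. Our results are asymptotic, give no rates, and keep $d$ fixed. SLL also allow unbounded covariates under moment conditions, and consistent endpoints that depend on the responses other than through $\beta_n$. Those parts of their work are not subsumed here.

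\section*{Appendix}

We assume one of the first two conditions below. They cover all the distribution and link combinations listed by SLL, with the linear predictor kept away from zero for the square root link.

\medskip\noindent\textbf{Condition (R)} (fixed design). The $x_i$ and $\beta_0$ may depend on $n$. The $x_i$ are uniformly bounded, and the eigenvalues of $n^{-1}\sum_ix_ix_i^\top$ are bounded away from zero for large $n$. All $\beta_0^\top x_i$ lie in a fixed compact interval. On a neighbourhood of that interval, $u$ is real analytic, $u'\neq0$, and $u$ takes values in the interior of the natural parameter space, where $b''>0$. The estimate $\beta_n$ is a consistent root of the score equations.

\medskip\noindent\textbf{Condition (I)} (random design). The $x_i$ are independent copies of a vector $X$ with compact support $\cX$ and nonsingular $\Exp(XX^\top)$. The vector $\beta_0$ is fixed, and the requirements of (R) on $u$ and $\beta_n$ hold for an interval containing $\beta_0^\top\cX$.

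\medskip\noindent\textbf{Condition (S)} (continuous response). The response has a Lebesgue density. For $\theta$ in any compact subset of the interior of the natural parameter space, $|\Exp_\theta e^{itY}|\le C(1+|t|)^{-\delta}$ for some $C,\delta>0$. This holds for the normal, gamma and inverse Gaussian families.

\begin{theorem}\label{th:lev}
Assume (R) or (I), and let the rule and $G$ be arbitrary.
\begin{enumerate}[(a)]
\item If $\Lambda(\bt)\to0$ in probability, then $p(\bt)\xrightarrow{d}U(0,1)$.
\item If (S) holds and $\Lambda(\beta_n)\to0$ in probability, then $p(\beta_n)\xrightarrow{d}U(0,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:iid}
Assume (I), and take any balanced rule with $2\le G=o(n)$. Then $\Lambda(\bt)$ and $\Lambda(\beta_n)$ tend to zero in probability. Hence $p(\bt)\xrightarrow{d}U(0,1)$, and under (S) also $p(\beta_n)\xrightarrow{d}U(0,1)$.

If $G\le\log^5n$, then with probability tending to one $\nu(\bt)=\nu(\beta_n)$. The common value is $G-1$ if, for every $\beta$ near $\beta_0$, the constant $1$ is a linear combination of the components of $u'(\beta^\top X)X$. Otherwise it is $G$.
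\end{theorem}

\begin{theorem}\label{th:plain}
Without assuming (S), we have $p(\beta_n)\xrightarrow{d}U(0,1)$ in each of the following cases.
\begin{enumerate}[(a)]
\item (R) or (I) holds, and with probability tending to one $\Sigma_n\ne0$ and its positive eigenvalues are at least $n^{-1/5}$. The rule is fixed endpoints or rank groups with $G\le\log^5n$, or weighted rank groups with $G$ fixed.
\item (R) or (I) holds, and rank groups are used with $\log^5n\le G\le\sqrt n/\log^{11}n$.
\item (I) holds, and rank groups are used with fixed $G\ge2$. The support $\cX$ is not the union of two disjoint nonempty compact sets whose probabilities are multiples of $1/G$.
\item (I) holds, and rank groups are used with $2\le G\le n/\log^7n$. The variable $\beta^\top X$ has a density that is bounded uniformly for $\beta$ near $\beta_0$.
\item (I) holds, $\cX$ is finite, and rank groups are used with $2\le G=o(n)$.
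\end{enumerate}
\end{theorem}

\section*{Supporting Information: Proofs of the Theorems}

Constants $c,C>0$ may change from line to line. Every conclusion can be checked along subsequences. Under (I) we may therefore condition on the covariates, and treat properties of the design that hold with probability tending to one as holding for all large $n$. Condition (R) then applies. We may also suppose that $G\le\log^5n$ for all $n$, or that $G\ge\log^5n$ for all $n$. Four lemmas used below are proved at the end.

Write $\phi_\Gamma$ for the $N(0,\Gamma)$ density, and put
\[
\beta=\beta_0+z/\sqrt n,\qquad z_n=\sqrt n(\beta_n-\beta_0),\qquad Z(\beta)=n^{-1/2}A^\top r,\qquad \cI=A(\beta_0)^\top A(\beta_0)/n .
\]
The eigenvalues of $\cI$ lie in $[c,C]$. Let $J(\beta)$ be the observed information. We have $J(\beta_0)/n=\cI+O_P(n^{-1/2})$, and the derivatives of $J/n$ are $O_P(1)$ uniformly near $\beta_0$. So for some $\eta_n\to0$ with $\eta_n\ge n^{-1/4}$, the event
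\[
\Omega_n=\Bigl\{\|\beta_n-\beta_0\|\le\eta_n,\ \sup_{\|\beta-\beta_0\|\le\eta_n}\|J(\beta)/n-\cI\|\le\eta_n^{1/2}\Bigr\}
\]
has probability tending to one. In particular $z_n=\cI^{-1}Z(\beta_0)+o_P(1)$ is asymptotically $N(0,\cI^{-1})$.

We use two facts about projections. First, let $B,B'$ be matrices of the same size whose positive singular values are at least $\sqrt\kappa$, and let $\Pi,\Pi'$ project onto their column spaces. Since $(I-\Pi')\Pi=(I-\Pi')(B-B')B^+$,
\begin{equation}\label{eq:pert}
\|\Pi-\Pi'\|_F^2=\|(I-\Pi')\Pi\|_F^2+\|(I-\Pi)\Pi'\|_F^2\le2\|B-B'\|_F^2/\kappa .
\end{equation}
In particular $\|H(\beta)-H(\beta')\|_F\le C\|\beta-\beta'\|$. Second, let $Q$ project onto the columns of $V^{1/2}G^{*\top}$. The projection onto the columns of $V^{1/2}G^{*\top}$ and $A$ together is
\begin{equation}\label{eq:dec}
P+H=Q+Q_1,\qquad\text{where $Q_1$ is a projection of rank at most $d$.}
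\end{equation}

\subsection*{Conditioning on the Jittered Estimate}

\begin{proposition}\label{pr:cond}
Assume (R). Let $\bt=\beta_n+\tau_n\zeta$, where $\tau_n=(\log n)/n$ or, under (S), $\tau_n$ is any number in $(0,(\log n)/n]$. Let $\tilde P(\beta)$ be any measurable family of orthogonal projections, and compute $\tilde\Lambda$ and $\tilde p$ from $\tilde P(\bt)$ and $r(\bt)$. For $\epsilon_n\to0$, let $\mathcal E_n=\{\tilde\Lambda+\|\tilde P(\bt)H(\bt)\|_F\le\epsilon_n\}$. Then:
\begin{enumerate}[(i)]
\item $\sup_{0\le\alpha\le1}|\Pr(\tilde p\le\alpha,\ \mathcal E_n)-\alpha\Pr(\mathcal E_n)|\to0$;
\item on each ball $\|z\|\le L$, the law of $\sqrt n(\bt-\beta_0)$ is within $o(1)$, in total variation, of a measure with density at most $C$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof:} Put $s=\sqrt n\tau_n$ and $k=\phi_{s^2\cI^2}$. On $\{\|z\|\le L\}$ we compare the joint law $\mu$ of the responses and $\sqrt n(\bt-\beta_0)$ with a second measure $\mu'$:
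\begin{align*}
\mu(dY,dz)&=\phi_{s^2I_d}(z-z_n)\,{\Pr}_{\beta_0}(dY)\,dz,\\
\mu'(dY,dz)&=\det(\cI)\,e^{-z^\top\cI z/2}\,k\{Z(\beta)\}\,{\Pr}_{\beta}(dY)\,dz .
\end{align*}
Taylor expansion gives, uniformly on $\Omega_n$ and for $\|z\|\le L$,
\[
Z(\beta)=-\{\cI+o(1)\}(z-z_n),\qquad \log\frac{d\Pr_\beta}{d\Pr_{\beta_0}}=z^\top Z(\beta)+\tfrac12z^\top\cI z+o(1).
\]
Substitute $z=z_n+sw$. With respect to $\Pr_{\beta_0}(dY)\,dw$, the measure $\mu$ has density $\phi_{I_d}(w)$. On $\Omega_n$ the measure $\mu'$ has density
\[
\phi_{I_d}\bigl(\{I_d+o(1)\}w\bigr)\exp\{O(s\|w\|)+o(1)\}.
\]
As $s\to0$, dominated convergence shows that the restrictions of $\mu$ and $\mu'$ to $\Omega_n$ differ by $o(1)$ in total variation.

Under $\Pr_\beta$ the entries of $r(\beta)$ are independent and standardized, so Lemma \ref{le:clt} applies. It gives $\Exp_\beta k\{Z(\beta)\}=\phi_{\cI}(0)+o(1)$. The $z$-marginal of $\mu'$ therefore has density $\phi_{\cI^{-1}}(z)+o(1)$, uniformly. By the asymptotic normality of $z_n$, the total masses of $\mu$ and $\mu'$ differ by $o(1)$. Since $\mu$ gives vanishing mass to the complement of $\Omega_n$, so does $\mu'$. Thus $\mu-\mu'\to0$ in total variation, which proves (ii).

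Under $\mu'$ and given $z$, the projection $\tilde P(\beta)$ is fixed, and the law of $Y$ is $\Pr_\beta$ reweighted by $k\{Z(\beta)\}$. The distribution functions of $(\chi^2_\nu-\nu)/\sqrt\nu$, $\nu\ge1$, are uniformly equicontinuous. Approximating indicators by smooth functions in Lemma \ref{le:clt}, we find that the conditional distribution function of $\|\tilde Pr\|^2$ is uniformly within $o(1)$ of $F_{\rank\tilde P}$, for all $z$ at which $\mathcal E_n$ holds. Integrating over $z$ and letting $L\to\infty$ proves (i). \hfill$\bullet$

\subsection*{Proof of Theorem \ref{th:lev}}

Part (a) is Proposition \ref{pr:cond}(i), since $PH=0$.

For (b), fix $n$. Near any response vector with a root at which $J$ is nonsingular, that root is a smooth function of $Y$. Its derivative is $J^{-1}A^\top V^{-1/2}$, which has rank $d$. Since $Y$ has a Lebesgue density, the law of $\beta_n$ on $\Omega_n$ is absolutely continuous. By the Lebesgue differentiation theorem, $P(\beta_n+\tau\zeta)\to P(\beta_n)$ in probability on $\Omega_n$ as $\tau\downarrow0$. We can therefore choose $\tau_n>0$ so small that, with probability tending to one, $\nu$ is the same at $\beta_n+\tau_n\zeta$ as at $\beta_n$, while $\Lambda$ and $p$ differ by at most $1/n$. Proposition \ref{pr:cond}(i) applies with this $\tau_n$ and proves (b). \hfill$\bullet$

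\subsection*{Proof of Theorem \ref{th:iid}}

Suppose first that $G\ge\log^5n$. For a balanced partition, $Q_{ii}\le CG/n$ and $\tr Q=G$. By \eqref{eq:dec}, $\nu\ge G-d$ and $P_{ii}\le Q_{ii}+(Q_1)_{ii}$. Hence, for every design and every $\beta$ near $\beta_0$,
\begin{equation}\label{eq:large}
\Lambda\le\frac{CG^2/n+2d}{G-d}\to0 .
\end{equation}

Now let $G\le\log^5n$. Take $q$, $R$ and $\ell_1,\dots,\ell_q$ from Lemma \ref{le:basis}. Put $\cK=\{z:\|z\|\le L,\ |R(z)|\ge1/L\}$ and $\cB_n=\beta_0+\cK/\sqrt n$. The zero set of $R$ is Lebesgue null. So $\beta_n$ and $\bt$ lie in $\cB_n$ with limiting probability as close to one as we wish when $L$ is large.

For $\beta\in\cB_n$, the range of $P+H$ is the column space of
\begin{equation}\label{eq:B}
B(\beta)=V^{1/2}\bigl[\,G^{*\top},\ \ell\,\bigr],\qquad \ell=\{\ell_a(x_i;n^{-1/2},z)\}_{i\le n,\,a\le q}.
\end{equation}
By Lemma \ref{le:ss}, $\|G^{*\top}v+\ell\gamma\|^2\ge\kappa_n\|\gamma\|^2$ for all $v$ and $\gamma$, with $\kappa_n=n^{1/3}$. We also have $\|G^{*\top}v+\ell\gamma\|\ge\sqrt{n/(2G)}\,\|v\|-C\sqrt n\|\gamma\|$. Use the second bound when $\|v\|$ exceeds a large multiple of $\sqrt G\|\gamma\|$, and the first otherwise. This gives
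\begin{equation}\label{eq:smin}
B^\top B\succeq c(\kappa_n/G)\,I .
\end{equation}
The rows of $B$ are bounded, so $\Lambda\le\max_iP_{ii}\le CG/\kappa_n\to0$ uniformly on $\cB_n$. Also $\nu=G+q-d$ there, and $q=d-1$ exactly in the case described in the theorem. Validity follows from Theorem \ref{th:lev}. \hfill$\bullet$

\subsection*{Removing the Jitter}

From here on, $\rho=(\log^2n)/n$ and $\bt$ is as in Section \ref{sec:methods}, so $\|\bt-\beta_n\|=o_P(\rho)$.

\begin{proposition}\label{pr:transfer}
Assume (R), and suppose that the rule produces at most $n^C$ different partitions. Let $\cB_n\subset\{\|\beta-\beta_0\|\le L/\sqrt n\}$ be nonrandom sets with $\sup_{\cB_n}\Lambda\to0$. Suppose that, on $\{\beta_n\in\cB_n\}$,
\[
\Xi_n=\frac{\log^4n}{\nu(\beta_n)}\sup\bigl\{\|P(\beta)-P(\beta_n)\|_F^2:\ \beta\in\cB_n,\ \|\beta-\beta_n\|\le\rho\bigr\}\to0
\]
in probability. Then $\sup_\alpha|\Pr\{p(\beta_n)\le\alpha\}-\alpha|\le2\Pr(\beta_n\notin\cB_n)+o(1)$.
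\end{proposition}

\noindent\textbf{Proof:} Choose a finite $\rho/4$-dense subset of $\cB_n$, and let $\beta^*$ be its point nearest to $\bt$. Then $P^*=P(\beta^*)$, of rank $\nu^*$, is a measurable function of $\bt$. We work on the event $\{\beta_n\in\cB_n,\ \|\bt-\beta_n\|\le\rho/4\}$. There $\beta^*$ is within $\rho$ of both $\bt$ and $\beta_n$, so $\|P^*H(\bt)\|_F\le C\rho$. Thus Proposition \ref{pr:cond}(i) applies to $T^*=\|P^*r(\bt)\|^2$, with $\mathcal E_n$ containing this event. In particular $T^*=O_P(\nu^*)$.

Next, $\|r(\beta_n)-r(\bt)\|=O_P(\rho\sqrt n)=o_P(1)$, so $\|P^*r(\beta_n)\|^2=T^*+o_P(\sqrt{\nu^*})$. Write $\nu=\nu(\beta_n)$ and $\Delta=P(\beta_n)-P^*$. By Lemma \ref{le:unif},
\[
T(\beta_n)-\|P^*r(\beta_n)\|^2=\nu-\nu^*+O_P(\|\Delta\|_F\log^2n)+o_P(1)=\nu-\nu^*+o_P(\sqrt\nu).
\]
Moreover $|\nu-\nu^*|\le\|\Delta\|_F^2=o_P(\nu)$. Hence $(T(\beta_n)-\nu)/\sqrt\nu=(T^*-\nu^*)/\sqrt{\nu^*}+o_P(1)$. The two standardized chi-squared distribution functions are also uniformly close: they coincide when $\nu$ is bounded, and both are nearly normal when $\nu$ is large. The two p-values therefore differ by $o_P(1)$, and the claim follows. \hfill$\bullet$

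\subsection*{Proof of Theorem \ref{th:plain}}

An arrangement of $j$ hyperplanes in $\reals^d$ has $O(j^d)$ sign patterns. So fixed endpoints and rank groups produce polynomially many partitions. The same is true of weighted rank groups with fixed $G$, as each ordering can be cut in at most $(n+1)^G$ ways.

\medskip\noindent\textbf{Observations that change group.} Let $N_n$ be the largest number of observations whose group at $\beta$ differs from that at $\beta_n$, over $\|\beta-\beta_n\|\le\rho$. Consider $j$ nonrandom hyperplanes. Under a measure for $z$ with bounded density on a ball, each has probability $O(\sqrt n\rho)$ of passing within $2\rho$ of $\beta$. By Proposition \ref{pr:cond}(ii) and Markov's inequality, the number that pass within $\rho$ of $\beta_n$ is
\begin{equation}\label{eq:hyp}
O_P(jn^{-1/2}\log^2n).
\end{equation}
For fixed endpoints, the hyperplanes $\{\beta^\top x_i=k_g\}$ with $x_i\neq0$ give $N_n=O_P(G\sqrt n\log^2n)$.

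For the two rank rules, let $D_i$ be the number of observations whose order relative to $i$ is not constant on $\{\|\beta-\beta_n\|\le\rho\}$, and let $D=\sum_iD_i$. Observations with equal covariates never change order. Applying \eqref{eq:hyp} to the hyperplanes $\{\beta^\top(x_i-x_j)=0\}$ with $x_i\ne x_j$ gives $D=O_P(n^{3/2}\log^2n)$. The share $s_i$ moves by at most $C(D_i/n+\rho)$, and distinct shares are at least $c/n$ apart. So for every $w>0$,
\begin{equation}\label{eq:N}
N_n\le\#\{i:D_i>w\}+CG(w+\log^2n).
\end{equation}
Taking $w=1+\sqrt{D/G}$ yields
\begin{equation}\label{eq:N2}
N_n=O_P\bigl(\sqrt G\,n^{3/4}\log n+G\log^2n\bigr).
\end{equation}

In case (d), $D_i$ is at most the number of $x_j$ in a slab $\{|\beta_n^\top x-t|\le C\rho\}$. Round $(\beta_n,t)$ to a grid of mesh $1/n$ and enlarge $C$. The count in each of the resulting polynomially many slabs is binomial with mean $O(\log^2n)$. Chernoff's bound gives $\max_iD_i\le C\log^2n$ with probability tending to one, so $N_n=O_P(G\log^2n)$ by \eqref{eq:N}. In case (e) there are boundedly many distinct hyperplanes, and \eqref{eq:hyp} shows that $N_n=0$ with probability tending to one.

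In all cases, for $\|\beta-\beta_n\|\le\rho$, the matrix $V^{1/2}G^{*\top}$ changes by at most $C(N_n+n\rho^2)$ in squared Frobenius norm. The same then holds for $M$. It remains to verify the hypotheses of Proposition \ref{pr:transfer} and let $L\to\infty$.

\medskip\noindent\textbf{Case (a).} Let $\cB_n$ consist of those $\beta$ with $\|\beta-\beta_0\|\le L/\sqrt n$ for which $M\neq0$ and the positive eigenvalues of $M^\top M$ are at least $n^{4/5}$. Since $|H_{ij}|\le C/n$, the rows of $M$ are bounded. Thus $\Lambda\le\max_iP_{ii}\le Cn^{-4/5}$ on $\cB_n$. By \eqref{eq:pert}, $\Xi_n\le Cn^{-4/5}(N_n+1)\log^4n$, which tends to zero by the bounds on $N_n$.

\medskip\noindent\textbf{Cases (b), (d) and (e) with $G\ge\log^5n$.} Let $\cB_n$ be the whole ball; \eqref{eq:large} controls $\Lambda$. The squared singular values of $V^{1/2}G^{*\top}$ are at least $cn/G$. By \eqref{eq:pert} and \eqref{eq:dec},
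\[
\Xi_n\le\frac{C\log^4n}{G}\Bigl\{d+\frac Gn(N_n+n\rho^2)\Bigr\}=O\Bigl(\frac{N_n\log^4n}{n}\Bigr)+o(1).
\]
This tends to zero by \eqref{eq:N2} in case (b), and by the sharper bounds on $N_n$ in cases (d) and (e).

\medskip\noindent\textbf{Cases (c), (d) and (e) with $G\le\log^5n$.} Take $\cB_n$ as in the proof of Theorem \ref{th:iid}. The functions $\ell_a$ are Lipschitz in $z$, and $z$ moves by at most $\sqrt n\rho$. So the matrix \eqref{eq:B} changes by at most $C(N_n+\log^4n)$ in squared Frobenius norm. By \eqref{eq:pert} and \eqref{eq:smin},
\[
\Xi_n\le CG\,(N_n+\log^4n)\,\kappa_n^{-1}\log^4n+o(1).
\]
In cases (d) and (e), $\kappa_n=n^{1/3}$ and $N_n=O_P(\log^7n)$. In case (c), Lemma \ref{le:ss} allows $\kappa_n=cn$, and \eqref{eq:N2} applies. In each case $\Xi_n\to0$. \hfill$\bullet$

\subsection*{The Lemmas}

\begin{lemma}\label{le:clt}
Let $\xi_1,\dots,\xi_n$ be independent standardized members of the exponential family, with natural parameters in a fixed compact subset of the interior of the parameter space. Let $a_i\in\reals^d$ satisfy $\|a_i\|\le C/\sqrt n$ and $\Gamma=\sum_ia_ia_i^\top\succeq cI_d$. Put $Z=\sum_ia_i\xi_i$, and let $H$ project onto the columns of the matrix with rows $a_i^\top$. Let $k$ be as in the proof of Proposition \ref{pr:cond}.

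Then $\Exp k(Z)=\phi_\Gamma(0)+o(1)$. If $P$ is a projection of rank $\nu$ with $\Lambda+\|PH\|_F\to0$, then
\[
\Exp\Bigl[f\Bigl(\frac{\xi^\top P\xi-\nu}{\sqrt\nu}\Bigr)k(Z)\Bigr]=\phi_\Gamma(0)\,\Exp f\Bigl(\frac{\chi^2_\nu-\nu}{\sqrt\nu}\Bigr)+o(1).
\]
The errors are uniform in all these objects, and in $f$ whose derivatives of orders $0$ to $3$ are bounded by a given constant.
\end{lemma}

\noindent\textbf{Proof:} \emph{Step 1: a local limit theorem.} For a set $\cC$ of indices, write $Z_\cC$ and $\Gamma_\cC$ for the sums restricted to $\cC$. Fix $K$. For large $n$ the indices can be divided into $K$ blocks, each with $\Gamma_\cC\succeq(c/2K)I_d$. A random assignment achieves this, because the entries of $\Gamma_\cC$ then have variance $O(1/n)$. We claim that for each such block
\begin{equation}\label{eq:llt}
\sup_y\bigl|\Exp k(y+Z_\cC)-\phi_{\Gamma_\cC}(y)\bigr|\to0 .
\end{equation}

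By Fourier inversion, it suffices that $\hat k(t)\Exp e^{it^\top Z_\cC}-e^{-t^\top\Gamma_\cC t/2}\to0$ in $L^1$. Pointwise convergence follows from the central limit theorem and $s\to0$. For $\|t\|\le c_1\sqrt n$ with $c_1$ small, bounded third moments give the dominating bound $|\Exp e^{it^\top Z_\cC}|\le e^{-t^\top\Gamma_\cC t/4}$.

Consider the region $\|t\|>c_1\sqrt n$. If $s=(\log n)/\sqrt n$, the integral of $\hat k$ over it is $O(n^{d/2}e^{-c\log^2n})$. Under (S), for each such $t$, at least $c_2n$ indices in $\cC$ have $|t^\top a_i|\ge c_2\|t\|/\sqrt n$. Each of the corresponding characteristic functions is at most $\min\{\varrho,C(\|t\|/\sqrt n)^{-\delta}\}$ in modulus, for a constant $\varrho<1$. Use $\lceil(d+1)/\delta\rceil$ of them for integrability and bound the others by $\varrho$. The integral is then $O(n^{d/2}\varrho^{c_2n})$. This proves \eqref{eq:llt}, and $K=1$ gives the first assertion.

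\emph{Step 2: a weighted moment bound.} For every symmetric matrix $\Delta$,
\begin{equation}\label{eq:dom}
\Exp\bigl[\,|\xi^\top\Delta\xi-\tr\Delta|\,k(Z)\bigr]\le C\|\Delta\|_F .
\end{equation}
To see this, take three blocks and split the centred form into six centred forms, each involving at most two blocks. Each has standard deviation at most $C\|\Delta\|_F$. Integrating out an unused block replaces $k(Z)$ by a bounded quantity, by \eqref{eq:llt}.

\emph{Step 3: replacement.} Take $K$ blocks, and choose one, $\cC$, with $\sum_{i\in\cC}P_{ii}\le\nu/K$. Obtain $P^\circ$ from $P$ by setting to zero the diagonal and the rows and columns in $\cC$. Since $\sum_jP_{ij}^2=P_{ii}$, we have $\|P-P^\circ\|_F^2\le\nu(2/K+\Lambda)$. By \eqref{eq:dom} and then \eqref{eq:llt}, the left side in the lemma equals
\begin{equation}\label{eq:mid}
\Exp\bigl[f(\xi^\top P^\circ\xi/\sqrt\nu)\,\phi_{\Gamma_\cC}(Z-Z_\cC)\bigr]+O(K^{-1/2})+o(1).
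\end{equation}
Both arguments in \eqref{eq:mid} are affine in each $\xi_i$, with slopes $2\nu^{-1/2}\sum_jP^\circ_{ij}\xi_j$ and $a_i$ or $0$. The first slope has third absolute moment at most $C(P_{ii}/\nu)^{3/2}$, as fourth moments are bounded. Replace the $\xi_i$ one at a time by standard normal variables. By Taylor's theorem and the Cauchy-Schwarz inequality, the expectation changes by at most
\[
C_K\sum_i\{(P_{ii}/\nu)^{3/2}+n^{-3/2}\}\le C_K(\Lambda^{1/2}+n^{-1/2})\to0 .
\]
Steps 1 and 2, and hence \eqref{eq:mid}, also hold for normal variables. Letting $K\to\infty$ reduces the lemma to normal $\xi$.

\emph{Step 4: the normal case.} Put $P'=(I-H)P(I-H)$. Then $\|P-P'\|_F\le2\|PH\|_F$ and $\tr(P-P')=\|PH\|_F^2$. By \eqref{eq:dom} and its unweighted version, we may exchange $P$ and $P'$ at a cost of $o(1)$, with or without the factor $k(Z)$. Finally, $\xi^\top P'\xi$ is independent of $Z$, and $\xi^\top P\xi\sim\chi^2_\nu$. \hfill$\bullet$

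\medskip
For a noncanonical link, the space in the next lemma can drop in dimension at $\beta_0$, for instance when all slopes vanish. The lemma supplies a basis that stays well conditioned nonetheless.

\begin{lemma}\label{le:basis}
Assume (I). Let $\mathcal F_\beta$ be the space of functions on $\cX$ spanned by $1$ and the components of $u'(\beta^\top x)x$. Let $q+1$ be its maximal dimension for $\beta$ in a small ball around $\beta_0$, so that $q\in\{d-1,d\}$.

There are a nonzero polynomial $R$, points $x_0^*,\dots,x_q^*\in\cX$, and functions $\ell_a(x;t,z)$, $1\le a\le q$, with the following properties for each compact $\cK\subset\{R\ne0\}$ and some $t_0>0$. The $\ell_a$ are continuous on $\cX\times[0,t_0]\times\cK$ and uniformly Lipschitz in $z$. They satisfy $\ell_a(x_b^*;t,z)=1(a=b)$ for $0\le b\le q$. For $t>0$, the functions $1,\ell_1,\dots,\ell_q$ form a basis of $\mathcal F_{\beta_0+tz}$.
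\end{lemma}

\noindent\textbf{Proof:} The $d$ components are linearly independent, since $u'\neq0$ and $\Exp(XX^\top)$ is nonsingular. This gives the range of $q$. Choose $q$ components that, together with $1$, are independent for some $\beta$ in the ball. Let $\Psi(\beta;x_0,\dots,x_q)$ be the determinant of these $q+1$ functions evaluated at $q+1$ points of $\cX$. It is not identically zero, and it is analytic in $\beta$ uniformly in the points.

Let $j$ be the smallest degree occurring in its Taylor series at $\beta_0$, over all choices of points. Choose $x_0^*,\dots,x_q^*$ attaining $j$, and let $R$ be the homogeneous term of degree $j$ at these points. For every choice of points, $t^{-j}\Psi(\beta_0+tz;\cdot)$ extends analytically to $t=0$, and at the chosen points its value there is $R(z)$. Define
\[
\ell_a(x;t,z)=\frac{t^{-j}\Psi(\beta_0+tz;x_0^*,\dots,x_{a-1}^*,x,x_{a+1}^*,\dots,x_q^*)}{t^{-j}\Psi(\beta_0+tz;x_0^*,\dots,x_q^*)} .
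\]
The denominator is bounded away from zero on $[0,t_0]\times\cK$, which gives the regularity. For $t>0$, the functions $1,\ell_1,\dots,\ell_q$ lie in $\mathcal F_{\beta_0+tz}$ and are independent. They form a basis by the maximality of $q$. \hfill$\bullet$

\begin{lemma}\label{le:ss}
In the setting of Lemma \ref{le:basis}, suppose $q\ge1$. Let $\mathrm{SS}_n$ be the infimum of $\sum_i\{\varphi(x_i)-v_{g(i)}\}^2$ over all balanced partitions $g(\cdot)$, all $v\in\reals^G$, and all $\varphi=\sum_a\gamma_a\ell_a(\cdot\,;n^{-1/2},z)$ with $\|\gamma\|=1$ and $z\in\cK$. If $G\le\log^5n$, then $\Pr(\mathrm{SS}_n\ge n^{1/3})\to1$. Under the assumptions of Theorem \ref{th:plain}(c), $\liminf\mathrm{SS}_n/n>0$ almost surely.
\end{lemma}

\noindent\textbf{Proof:} Each $\varphi$ vanishes at $x_0^*$ and has modulus at least $q^{-1/2}$ at some $x_a^*$. These points belong to the support of $X$, and the $\varphi$ are equicontinuous. So each $\varphi$ has an interval of levels $y$, of length $c$, on which $c\le\Pr\{\varphi(X)\le y\}\le1-c$. Mark $G+1$ levels in this interval, with spacing $w=c/G$. Choose $G^{O(1)}$ of the functions, denoted $\varphi^\circ$, so that every $\varphi$ is uniformly within $w/4$ of one of them.

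Suppose the sum of squares is below $n^{1/3}$ for some $\varphi$, $g(\cdot)$ and $v$. Some marked level $y$ of the corresponding $\varphi^\circ$ is at distance at least $w/2$ from all $G$ numbers $v_g$. The set $\{i:\varphi^\circ(x_i)\le y\}$ differs from the union of the groups with $v_g<y$ only at indices where $|\varphi(x_i)-v_{g(i)}|\ge w/4$. There are at most $16n^{1/3}/w^2$ such indices.

The size of a union of groups is one of at most $(G+1)^2$ nonrandom numbers. The size of $\{i:\varphi^\circ(x_i)\le y\}$ is binomial, with point probabilities at most $Cn^{-1/2}$. A union bound over $\varphi^\circ$, $y$ and these numbers gives $\Pr(\mathrm{SS}_n<n^{1/3})\le G^{O(1)}n^{-1/6}\to0$.

For the second claim, work on the almost sure event that the empirical distribution of the $x_i$ converges weakly to the law of $X$. Suppose $\mathrm{SS}_n/n\to0$ along a subsequence. We may take the $v_g$ to be group means, which are bounded. Along a further subsequence, $\gamma$, $z$ and $v$ converge, and so do the measures $n^{-1}\sum_{g(i)=g}\delta_{x_i}$. Their limits $\mu_g$ have mass $1/G$ and sum to the law of $X$. The limiting $\varphi$ is continuous and nonconstant, and equals $v_g$ almost everywhere for $\mu_g$. It therefore takes finitely many values on $\cX$, and its level sets are compact with probabilities that are multiples of $1/G$. This contradicts the assumption on $\cX$. \hfill$\bullet$

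\begin{lemma}\label{le:unif}
Assume (R), and suppose that the rule produces at most $n^C$ partitions. With probability tending to one, simultaneously for all $\beta,\beta'$ within $L/\sqrt n$ of $\beta_0$ and for $\Delta=P(\beta)-P(\beta')$,
\[
|r(\beta)^\top\Delta\,r(\beta)-\tr\Delta|\le C\|\Delta\|_F\log^2n+o(1).
\]
\end{lemma}

\noindent\textbf{Proof:} We first show that the matrices $P(\beta)$ have an $n^{-2}$-net of polynomial size in Frobenius norm. Fix the partition. In \eqref{eq:dec}, $H$ and $Q$ are Lipschitz in $\beta$ with constant $O(\sqrt n)$. The projection $Q_1$ is a sum of at most $d$ terms $ee^\top$, so it suffices to cover the unit vectors $e$ in its range.

Let $j(i)$ be the first index in the group of $i$. Each such $e$ has the form $(I-Q)V^{1/2}\psi$, where for some $\gamma\in\reals^d$,
\[
\psi_i=\psi_{\beta,\gamma}(x_i,x_{j(i)}),\qquad \psi_{\beta,\gamma}(x,x')=u'(\beta^\top x)\gamma^\top x-u'(\beta^\top x')\gamma^\top x' .
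\]
Moreover $\psi_i=e_i/\sigma_i-e_{j(i)}/\sigma_{j(i)}$, so $|\psi_i|\le C$. A family of sets defined by polynomials and by analytic functions restricted to compact intervals has finite VC dimension \citep{vdd,laskowski}. This applies to the sets $\{(x,x',y):\psi_{\beta,\gamma}(x,x')>y\}$, indexed by $(\beta,\gamma)$. A class of VC dimension $v$ picks out at most $(j+1)^v$ subsets of $j$ points \citep{sauer}. Apply this to the points $(x_i,x_{j(i)},y)$, with $y$ ranging over the multiples of $n^{-5}$ in $[-C,C]$. It shows that $\psi$, rounded to accuracy $n^{-5}$, takes polynomially many values. Rounding $\beta$ to the same accuracy gives the required net.

Now fix $\beta$ and a symmetric $\Delta$, and write $r(\beta)=D\xi+\mu$. Here $\xi=r(\beta_0)$, the matrix $D$ is diagonal with entries $1+O(n^{-1/2})$, and $\|\mu\|\le C$. The $\xi_i$ are independent, standardized and uniformly subexponential. For such variables, Proposition 1.1 of \citet{gss} gives
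\[
\Pr\bigl(|\xi^\top\Delta'\xi-\tr\Delta'|>t\|\Delta'\|_F\bigr)\le2e^{-c\sqrt t},\qquad t\ge1,
\]
for every symmetric $\Delta'$. Apply this to $D\Delta D$, and apply Bernstein's inequality to $\mu^\top\Delta D\xi$. Both $|\tr(D\Delta D)-\tr\Delta|$ and $|\mu^\top\Delta\mu|$ are at most $C\|\Delta\|_F$. The bound of the lemma thus fails with probability below any prescribed power of $n$, once $C$ is large.

Take a union bound over differences of elements of the net, and over a grid of mesh $n^{-3}$ for $\beta$. Since $\|r\|^2=O_P(n)$, the discretization error is $o_P(1)$. \hfill$\bullet$

\end{document}
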